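\documentclass{amsart}
\usepackage{amssymb}
\title{Genus and index of curves over Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\rem}[1]{\medskip\noindent Remark #1:}

\begin{document}

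\begin{abstract}
Let $K$ be a Henselian discretely valued field with residue field $k$. Clark constructed curves over $K$ of genus $g$ and index $I$, for $I\mid 2g-2$, when $k$ is perfect and has a cyclic extension of degree $I$. We dispense with both assumptions when $k$ has positive characteristic or contains a large field. For such $K$ all pairs with $I\mid g-1$ occur, and all pairs with $I\mid 2g-2$ occur if and only if $k$ has a quadratic extension. This answers Clark's question about $\R((t))$. For arbitrary $K$ and each $I$, we determine the genera of the curves of index $I$ up to finitely many exceptions. The main tool is a smoothing of nodal curves over $K$ which controls all splitting fields at once.
\end{abstract}

\maketitle

\noindent Conventions: $K$ is a Henselian discretely valued field, with valuation ring $R$, uniformizer $\pi$ and residue field $k$. We do not assume that $k$ is perfect or that $R$ is excellent. A \textbf{curve} is smooth, projective and geometrically integral. A \textbf{nodal curve} is a projective, geometrically connected scheme of dimension one whose geometric singularities are ordinary double points. A finite extension $L/K$ \textbf{splits} a $K$-scheme $V$ if $V(L)\neq\emptyset$, and $\SSS(V)$ is the collection of all such $L$. Quadratic extensions may be inseparable.

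\section{Introduction}

\noindent The \textbf{index} of a curve $C_{/K}$ is the greatest common divisor of the degrees $[L:K]$ for $L\in\SSS(C)$. It divides the degree $2g-2$ of a canonical divisor. Call a pair of integers $g\geq 0$, $I\geq 1$ \textbf{admissible} if $I\mid 2g-2$, and put
\[ r=r(g,I)=\frac{2g-2}{I}. \]
Thus $r$ is even exactly when $I\mid g-1$. We say that $(g,I)$ \textbf{occurs} over $K$ if some curve over $K$ has genus $g$ and index $I$.

\begin{ques}
Which admissible pairs occur over $K$?
\end{ques}

\noindent Clark \cite{Clark} showed that an admissible pair $(g,I)$ occurs if $k$ is perfect and has a cyclic extension of degree $I$. Sharif \cite{Sharif1} independently treated locally compact fields of characteristic not $2$, and prescribed the period as well. Some condition is needed, since $r$ is always even when $k$ is algebraically closed \cite[Remark 1.8]{BL}. In \cite[Remark 1.4]{Clark}, Clark asks what happens if one assumes only that $K$ has an unramified quadratic extension, and he singles out $K=\R((t))$.

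Later work computes the index \cite{GLL} and the set of degrees of closed points \cite{CV} from the special fiber of a suitable model. The existence problem has also been studied over number fields \cite{Sharif2} and, in genus one, over finitely generated fields \cite{CL}. We know of no work that answers Clark's question.

Our answer involves one invariant of $k$. Let $d(k)$ be the least \emph{odd} degree of a finite separable extension of $k$ that has a quadratic extension, and put $d(k)=\infty$ if there is none. So $d(k)=1$ if and only if $k$ has a quadratic extension. Moreover $d(k)<\infty$ if and only if $k$ has a finite extension of even degree: such an extension either has even separable degree, and we take the fixed field of a $2$-Sylow subgroup in a Galois closure, or shows that $k$ is imperfect of characteristic $2$.

Recall that a field is \textbf{large} if every curve over it with a rational point has infinitely many \cite{Pop}. Algebraically closed, real closed, pseudo algebraically closed and nontrivially valued Henselian fields are large.

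\begin{mainthm}
Let $(g,I)$ be admissible, with $g\geq 1$. Assume one of the following:
\begin{itemize}
\item[(i)] $k$ has positive characteristic;
\item[(ii)] $k$ contains a large field;
\item[(iii)] $K$ has a cyclic extension of degree $I$, ramified or not.
\end{itemize}
a) If $r$ is even, then $(g,I)$ occurs over $K$.\\
b) If $r$ is odd and $r\geq d(k)$, then $(g,I)$ occurs over $K$.\\
The next two assertions hold for every $K$.\\
c) If $d(k)=\infty$, then no pair with $r$ odd occurs over $K$.\\
d) The pair $(0,2)$ occurs over $K$ if and only if $d(k)=1$.
\end{mainthm}

\begin{cor}\label{COR}
Suppose that $k$ has positive characteristic, or that $k$ contains a large field, or that $K$ has cyclic extensions of all degrees.\\
a) All admissible pairs occur over $K$ if and only if $k$ has a quadratic extension.\\
b) If $k$ has no extension of even degree, then $(g,I)$ occurs over $K$ if and only if $I\mid g-1$.
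\end{cor}

\noindent This follows at once from the Main Theorem. In particular, every admissible pair occurs over $\R((t))$.

\rem{1.1} Clark's hypothesis implies (iii), and it implies $d(k)=1$ when $I$ is even. So the Main Theorem contains his result on indices. Condition (iii) holds for all $I$ if $k$ is Hilbertian, or if $k$ has characteristic $0$ and contains all roots of unity.

\rem{1.2} In case (iii) we also determine the splitting fields. Let $F/K$ be cyclic of degree $I$. If $r$ is even, our curve is split by $L$ if and only if $L\supset F$. If $r$ is odd and $d(k)=1$, let $F_0$ be the subfield of index $2$ in $F$. Then there is $a\in K^\times$ such that $L$ splits our curve if and only if $L\supset F_0$ and $a$ is a norm from $FL$ to $L$. One may take $a=\pi$ if $F/K$ is unramified. See Remark 4.1 for a comparison with \cite{Clark}.

\medskip
With no hypothesis at all, we lose only a bounded range of $r$. The bound depends on the primes dividing $I$, but not on their exponents or on $K$. Let $s(I)$ be the sum of the distinct prime divisors of $I$.

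\begin{thm}\label{GENERAL}
Let $K$ be any Henselian discretely valued field. An admissible pair occurs over $K$ if $r$ is even and $r\geq 2s(I)$, or if $r$ is odd and $r\geq 2s(I)+d(k)$.
\end{thm}

\noindent Together with part c) of the Main Theorem, this gives the following.

\begin{cor}
Fix any $K$ and any $I\geq 1$. The genera of the curves of index $I$ over $K$ form a cofinite subset of $\{g: I\mid 2g-2\}$ if $k$ has an extension of even degree, and a cofinite subset of $\{g: I\mid g-1\}$ otherwise.
\end{cor}

\rem{1.3} Two ranges remain undecided. We do not know whether a) and b) hold for small $r$ when $\car k=0$ and both (ii) and (iii) fail. When $1<d(k)<\infty$, we do not determine which odd $r<d(k)$ occur. Both are discussed in \S4.

\medskip
The proof has three steps. First, we smooth nodal curves over $K$, where Clark smooths nodal curves over $k$. The splitting fields of the smoothing are those of the normalization together with those of one conic at each node, and we may choose these conics. Second, we find one curve of index $I$ and small genus. It comes either from a Cayley graph, in the manner of \cite{Clark}, or from a torsor under an elliptic curve with good reduction, in the manner of Lang and Tate \cite{LT}. Under (i) or (ii), at least one of these gives genus one. Third, we add nodes in order to raise $r$ by $2$ or by an odd number without changing the index.

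Singular stable curves of index $2g-2$ were built from curves of genus one by Schr\"oer \cite[\S7]{Schroer}, and our odd step is a smoothed version of that idea. The even step could be replaced by double covers, as in \cite[Theorem 3]{Clark} (where the idea is credited to Poonen) and \cite[Proposition 2.2]{EHKPWZ}. For smoothing nodal curves over local fields in order to find rational points, see Koll\'ar \cite{Kollar}.

\section{Local points on smoothings of nodal curves}

\noindent Let $Z_{/K}$ be a nodal curve with singular closed points $z_1,\dots,z_m$. Its normalization $Y$ is smooth over $K$. The residue field $F_i$ of $z_i$ is separable over $K$, and the fiber of $Y$ over $z_i$ is $\Spec F_i'$ for a quadratic \'etale $F_i$-algebra $F_i'$. Write $N_i$ for the norm form of $F_i'/F_i$. Given $a_i\in F_i^\times$, let $Q_i$ be the smooth conic
\[ N_i(x)=a_iw^2 \]
over $F_i$, regarded as a $K$-scheme. Its locus $w=0$ is $\Spec F_i'$. If $F_i'=F_i\times F_i$, we call the node \textbf{split}; then $Q_i\cong\PP^1_{F_i}$.

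\begin{prop}\label{SMOOTH}
For any choice of the $a_i$, there is a curve $C_{/K}$ whose genus is the arithmetic genus of $Z$ and such that
\[ \SSS(C)=\SSS(Y)\cup\SSS(Q_1)\cup\dots\cup\SSS(Q_m). \]
\end{prop}

\begin{proof}
Put $W=Y\sqcup Q_1\sqcup\dots\sqcup Q_m$, a smooth projective $K$-scheme.

\smallskip\noindent Step 1: \emph{a one-parameter family.} Embed $Z$ in a projective space $\PP$ so that $H^1(Z,\OO(1))=0$. The Euler sequence gives $H^1(Z,T_\PP|_Z)=0$. Let $\mathcal N$ be the normal sheaf, and consider the exact sequence
\[ T_\PP|_Z\to\mathcal N\to T^1_Z\to 0, \]
where $T^1_Z$ is supported at the nodes and has stalk $F_i$ at $z_i$. It shows that $H^1(Z,\mathcal N)=0$ and that $H^0(Z,\mathcal N)\to\bigoplus_iF_i$ is onto. As $Z$ is a local complete intersection, the Hilbert scheme is smooth at $[Z]$. Let $\Lambda$ be its Henselized local ring there.

We use the local structure theorem for nodes \cite[Exp.~XV, \S1.3]{SGA7}. It says that the Henselization of the universal curve at $z_i$ is isomorphic, over $\Lambda\otimes_KF_i$, to the Henselization at the origin of $q_i(x)=t_i$. Here $q_i$ is a nondegenerate binary quadratic form and $t_i$ lies in the maximal ideal of $\Lambda\otimes_KF_i$. By Hensel's lemma $q_i$ is isometric to its reduction, which is a multiple of $N_i$. After scaling $t_i$ we may therefore take $q_i=N_i$.

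The differential of $(t_1,\dots,t_m)$ is the surjection $H^0(Z,\mathcal N)\to\bigoplus_iF_i$. So the coordinates of the $t_i$ in $K$-bases of the $F_i$ are part of a regular system of parameters of $\Lambda$. Let $\OO$ be the Henselization of $K[\eps]$ at $\eps=0$. We obtain a local $K$-homomorphism $\Lambda\to\OO$ taking each $t_i$ to $a_i\eps^2$. The resulting family $\ZZ$ over $\OO$ has special fiber $Z$, and its Henselization at $z_i$ is that of
\begin{equation}\label{LOCAL}
N_i(x)=a_i\eps^2 \qquad\text{over } \OO\otimes_KF_i.
\end{equation}
Its generic fiber is smooth by \eqref{LOCAL} and properness, and is geometrically connected since $h^0(\OO_Z)=1$.

Spread $\ZZ$ out over an affine \'etale neighborhood $\eps\colon(T,o)\to(\mathbb A^1,0)$, with $o\in T(K)$. After shrinking $T$, the point $o$ is the only zero of $\eps$, and all other fibers are curves of the required genus. Since $K$ is Henselian, there are points $b_j\neq o$ in $T(K)$ that converge to $o$. Let $C_j$ be the fiber over $b_j$. We claim that $\SSS(C_j)=\SSS(W)$ for some $j$.

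\smallskip\noindent Step 2: \emph{passage to an ultraproduct.} Suppose not. For each $j$ choose a finite extension $L_j/K$ that splits exactly one of $C_j$ and $W$. Let $L^*$ and $R^*$ be the ultraproducts of the $L_j$ and of their valuation rings, for a nonprincipal ultrafilter. Put $A=R^*[1/\pi]$. This is a coarsening of the Henselian valuation ring $R^*$, so it is a Henselian valuation ring of $L^*$ \cite[\S4.1]{EP}. It contains $K$, and its maximal ideal is $\mathfrak m=\bigcap_n\pi^nR^*$. Let $\kappa$ be its residue field.

Since $b_j\to o$, the sequence $(b_j)$ is a point of $T(A)$ that reduces to $o$. It induces a local homomorphism $\OO\to A$, which takes $\eps$ to a nonzero element of $\mathfrak m$. Let $\ZZ_A$ be the base change; its special fiber is $Z_\kappa$. By \L o\'s's theorem and the valuative criterion of properness, $\ZZ_A$ has a section if and only if $C_j(L_j)\neq\emptyset$ for almost all $j$. Likewise $W(A)\neq\emptyset$ if and only if $W(L_j)\neq\emptyset$ for almost all $j$. We reach a contradiction by showing that $\ZZ_A$ has a section if and only if $W(A)\neq\emptyset$.

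\smallskip\noindent Step 3: \emph{Hensel's lemma over $A$.} A section of $\ZZ_A$ reduces to a point of $Z(\kappa)$. If that point is smooth, it is a point of $Y(\kappa)$, and it lifts to $Y(A)$. Otherwise it lies over some $z_i$. As $A$ is Henselian, the section then factors through the Henselization of $\ZZ$ at $z_i$. This gives a $K$-embedding $F_i\to A$ and a solution $x$ of \eqref{LOCAL} over $A$. Hence $(x:\eps)\in Q_i(L^*)=Q_i(A)$.

Conversely, suppose that $Q_i(A)\neq\emptyset$. For some $K$-embedding $F_i\to A$, the conic $Q_i\otimes_{F_i}\kappa$ is then isomorphic to $\PP^1_\kappa$. So it has a $\kappa$-point with $w\neq0$, which lifts to a solution of $N_i(x_0)=a_i$ over $A$. Now $\eps x_0$ solves \eqref{LOCAL} and has coordinates in $\mathfrak m$, so it defines a section of $\ZZ_A$.

Finally, suppose that $Y(A)\neq\emptyset$, and reduce to get a point of $Y(\kappa)$. If its image in $Z$ is smooth, that image lifts to a section of $\ZZ_A$. Otherwise we have a $K$-homomorphism $F_i'\to\kappa$ for some $i$, which lifts to $F_i'\to A$. Then $Q_i(A)\neq\emptyset$, and the previous paragraph applies.
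\end{proof}

Our nodal curves will be obtained by \textbf{pinching} \cite{Ferrand}. Let $Y$ be smooth and projective of pure dimension one over $K$. Let $D\subset Y$ be a closed subscheme that is \'etale over $K$, and let $D\to D_0$ be \'etale of degree $2$. The pushout $Z=Y\sqcup_DD_0$ is a projective $K$-scheme; over $\Kbar$ it is obtained by identifying the points of $D$ in pairs. If it is geometrically connected, it is a nodal curve with normalization $Y$ and nodes $D_0$, and its arithmetic genus is
\begin{equation}\label{GENUS}
1-\chi(\OO_Y)+\deg D_0 ,
\end{equation}
with $\chi$ and $\deg$ taken over $K$.

The next lemma supplies conics without points.

\begin{lemma}\label{NORM}
Let $B$ be a Henselian discretely valued field whose residue field has a quadratic extension. Let $M/B$ be cyclic of degree $2n$, and let $M_0$ be the subextension of degree $n$. Then some $a\in B^\times$ is not a norm from $M$ to $M_0$.
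\end{lemma}

\begin{proof}
First let $n=1$, and let $\varpi$ be a uniformizer of $B$. If $M/B$ has residue degree $2$, take $a=\varpi$. Otherwise the ramification index is $2$, and every unit of $B$ that is a norm reduces to a square. So we are done unless all elements of the residue field are squares.

In that case the quadratic extension of the residue field is separable, and it lifts to an unramified extension $B'/B$. The quaternion algebra $(B'/B,\varpi)$ is not split. Every unit of $M$ reduces to a square, so by Hensel's lemma it is a norm from the unramified extension $B'M$. As $\varpi$ is a unit times a square in $M$, the field $M$ splits the algebra. Hence $B^\times/N(M^\times)\cong\Br(M/B)\neq0$.

For general $n$, let $\chi$ be a character of order $2n$ that cuts out $M$. Choose $a\in B^\times$ that is not a norm from the quadratic extension cut out by $n\chi$. Then $n\cdot(\chi,a)\neq0$ in $\Br(B)$. By restriction and corestriction, $(\chi,a)$ remains nonzero over $M_0$. This says that $a$ is not a norm from $M$ to $M_0$.
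\end{proof}

\section{Proof of the Main Theorem}

\noindent We begin with the two assertions that need no hypothesis. The argument for c) is the usual one for algebraically closed $k$; compare \cite{BL}.

\begin{proof}[Proof of part c)]
Let $C_{/K}$ have genus $g$ and index $I$, and let $2^a$ exactly divide $I$. Take a regular projective model $\mathcal C$ over $R$ \cite[Proposition 10.1.8]{Liu}, with special fiber $\Phi=\sum m_i\Gamma_i$. Choose a closed point $x\in\Gamma_i$ at which $\Phi_{\mathrm{red}}$ is regular. Choose parameters $u,v$ at $x$ such that $u$ defines $\Gamma_i$. Since $R$ is Henselian, $\OO_{\mathcal C,x}/(v)$ is finite over $R$, and it defines a closed point of $C$ of degree $m_i[k(x):k]$.

If $d(k)=\infty$, then $[k(x):k]$ is odd, so $2^a\mid m_i$ for all $i$. Write $\Phi=2^a\Phi'$. Since $\Phi'\cdot\Phi'=0$, adjunction gives
\[ 2g-2=2^a\,\omega_{\mathcal C/R}\cdot\Phi'=-2^{a+1}\chi(\OO_{\Phi'}). \]
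Hence $r$ is even.
\end{proof}

\begin{proof}[Proof of part d)]
The polynomial $x^2+\pi x+\pi$ defines a separable quadratic extension of $K$. If $d(k)=1$, Lemma \ref{NORM} then gives a conic with no $K$-point.

Conversely, such a conic has no point over the completion $\widehat K$ \cite[\S3.6, Corollary 10]{BLR}. So there is a quaternion division algebra over $\widehat K$. Its ramification index $e$ and residue degree $f$ satisfy $ef=4$. We have $e\leq2$, because its valuation is computed by the reduced norm. Thus the residue division algebra contains an element outside $k$. This element is a root of a quadratic polynomial over $k$, so it generates a quadratic extension.
\end{proof}

For the existence statements we isolate the following condition on a finite separable extension $F/K$.

\medskip
\noindent $(\ast)$ There is a field $K\subset B\subset F$ such that $B/K$ has odd residue degree and $F/B$ is cyclic of even degree.

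\begin{prop}\label{RAISE}
Let $X_{/K}$ be a curve of genus $g_0$ and index $I$, split by a separable extension $F/K$ of degree $I$. Put $r_0=r(g_0,I)$.\\
a) For each $j\geq0$ there is a curve $C$ with $\SSS(C)=\SSS(X)$ and $r=r_0+2j$.\\
b) If $F$ satisfies $(\ast)$, then for each odd $j\geq d(k)$ there is a curve of index $I$ with $r=r_0+j$.
\end{prop}

\begin{proof}
a) Since $X$ has index $I$, the image of an $F$-point is a closed point $P$ with residue field $F$. Let $E$ be an elliptic curve over $F$, regarded as a $K$-scheme. Pinch $X\sqcup E$ by identifying $P$ with the origin of $E$. By \eqref{GENUS} we get a nodal curve of genus $g_0+I$ with one split node. Both $E$ and the conic at the node are $F$-schemes, so any field that splits one of them splits $X$. Proposition \ref{SMOOTH} now gives the case $j=1$, and we iterate.

b) We may assume that $d(k)<\infty$. Let $K_1/K$ be an unramified extension of degree $d(k)$ whose residue field $k_1$ has a quadratic extension. The algebra $B\otimes_KK_1$ has odd rank over $B$, so one of its factors $B_1$ has odd degree at most $d(k)$ over $B$. The residue field of $B_1$ has odd degree over $k$, hence over $k_1$. It therefore has a quadratic extension.

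Put $M=FB_1$. Since $[F\cap B_1:B]$ is odd, $M/B_1$ is cyclic of even degree. Also $d'=[M:F]=[B_1:F\cap B_1]$ is odd and at most $d(k)$. Let $M_0\supset B_1$ be the subfield of index $2$ in $M$, so that $[M_0:K]=d'I/2$. By Lemma \ref{NORM}, some $a\in B_1^\times$ is not a norm from $M$ to $M_0$.

The curve $X$ has a closed point $P$ with residue field exactly $M$. Indeed, the Weil restriction of $X_M$ to $K$ is smooth and irreducible and has a $K$-point. As $K$ is large, its $K$-points are Zariski dense \cite{Pop}. Over $\Kbar$ it is a power of $X$, and any $K$-point with pairwise distinct coordinates provides such a $P$.

Pinch $X$ along $P=\Spec M\to\Spec M_0$. By \eqref{GENUS} the result has genus $g_0+d'I/2$. Apply Proposition \ref{SMOOTH} with the conic $Q\colon N_{M/M_0}(x)=aw^2$. We get a curve $C$ with $r=r_0+d'$ and
\begin{equation}\label{ODD}
\SSS(C)=\SSS(X)\cup\SSS(Q).
\end{equation}
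Since $Q$ has no $M_0$-point, every field that splits it has even degree over a copy of $M_0$. Its degree over $K$ is then divisible by $I$. Thus $C$ has index $I$ and is split by $F$. Applying a) to $C$ finishes the proof.
\end{proof}

It remains to find the initial curve $X$. Our first source is a graph.

\begin{lemma}\label{GRAPH}
Let $F/K$ be separable of degree $I$, let $M$ be a finite \'etale $K$-algebra, and let $\sigma,\tau\colon F\to M$ be $K$-homomorphisms. Form the graph with vertex set $\Hom_K(F,\Kbar)$ and, for each $\rho\in\Hom_K(M,\Kbar)$, an edge joining $\rho\sigma$ to $\rho\tau$. If this graph is connected, there is a curve $X_{/K}$ of genus $1-I+\dim_KM$ that is split by $L$ if and only if $F$ embeds in $L$ over $K$. In particular $X$ has index $I$.
\end{lemma}

\begin{proof}
Take two copies of $\Spec M$, and make them $F$-schemes by $\sigma$ and $\tau$ respectively. Their disjoint union is finite \'etale over the infinite field $F$, so it embeds in $Y=\PP^1_F$. Pinch $Y$ by identifying the two copies. The geometric dual graph is the given one, so the result is a nodal curve. Its genus is given by \eqref{GENUS}, with $\chi(\OO_Y)=I$. The residue field of each node contains $F$, so $\SSS(Q_i)\subset\SSS(Y)$ for all $i$. Now apply Proposition \ref{SMOOTH}.
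\end{proof}

Our second source is an elliptic curve with good reduction. Here $I$ may be divisible by the characteristic, and cohomology is fppf cohomology.

\begin{lemma}\label{TORSOR}
Suppose that $k$ contains a large field. For each $I\geq1$ there is a curve $X_{/K}$ of genus one and index $I$ that is split by a separable extension $F/K$ of degree $I$. If $I$ is even, $F$ can be chosen to satisfy $(\ast)$.
\end{lemma}

\begin{proof}
Step 1: \emph{there is an elliptic curve $E$ over $R$ that contains $\mu_I$.} Let $k_0\subset k$ be large. The Tate curve over $k_0((q))$ contains $\mu_I$ as a closed subgroup scheme \cite[\S8.8]{KM}. The curve and the embedding descend to a finitely generated $k_0$-subalgebra of $k_0((q))$. A large field $k_0$ is existentially closed in $k_0((q))$ \cite[Proposition 1.1]{Pop}, so this subalgebra has a $k_0$-point. Specializing and extending scalars, we get an elliptic curve $E_0$ over $k$ that contains $\mu_I$.

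Lift a Weierstrass equation of $E_0$ to obtain $E$ over $R$. By Cartier duality, a homomorphism $\mu_I\to E[I]$ is the same as a homomorphism $E[I]^\vee\to\Z/I\Z$. Such homomorphisms lift uniquely from $k$ to $R$, because idempotents in finite $R$-algebras do. The lift $\mu_I\to E[I]$ is a closed immersion by Nakayama's lemma.

\smallskip\noindent Step 2: \emph{the torsor.} Let $X$ be the $E_K$-torsor induced by
\[ \pi\in K^\times/K^{\times I}=H^1(K,\mu_I). \]
Put $E'=E/\mu_I$. A finite extension $L/K$ splits $X$ if and only if $\pi$ lies in the image of the boundary map $E'(L)\to L^\times/L^{\times I}$. Let $S$ be the valuation ring of $L$. Since $E'(L)=E'(S)$, this map factors through $H^1(S,\mu_I)=S^\times/S^{\times I}$. So if $L$ splits $X$, then $I$ divides the ramification index $e(L/K)$, and hence divides $[L:K]$. On the other hand $K(\pi^{1/I})$ splits $X$. Thus $X$ has index $I$.

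\smallskip\noindent Step 3: \emph{the field $F$.} A curve of genus one and index $n$ over an infinite field has a separable closed point of degree $n$. To see this, take a line bundle of degree $n$. Its linear system contains an \'etale divisor: this is clear for $n=1$, holds for $n=2$ because the map to $\PP^1$ is separable, and follows from Bertini's theorem for $n\geq3$. Such a divisor is a single closed point. This settles the case of odd $I$.

Let $I$ be even. The quotient $X/\mu_2$ is the torsor under $E_K/\mu_2$ induced by $\pi\in H^1(K,\mu_{I/2})$. By Step 2 it has index $I/2$. So it is split by a separable extension $B/K$ of degree $I/2$, and Step 2 shows that $B/K$ is totally ramified. The fiber of $X\to X/\mu_2$ over a $B$-point is a divisor of degree $2$ on $X_B$. Since $X(B)=\emptyset$, the curve $X_B$ has index $2$. It is therefore split by a separable quadratic extension $F/B$, and $F$ satisfies $(\ast)$.
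\end{proof}

\begin{proof}[Proof of parts a) and b)]
Suppose that (i) holds, with $\car k=p$. If the algebraic closure of $\F_p$ in $k$ is finite, then $k$ has a cyclic extension of degree $I$. It lifts to $K$, so (iii) holds. Otherwise $k$ contains an infinite algebraic extension of $\F_p$. Such a field is pseudo algebraically closed by the Weil bounds \cite[\S11.2]{FJ}, so (ii) holds. We may therefore assume (ii) or (iii).

In case (iii), let $F/K$ be cyclic of degree $I$. Apply Lemma \ref{GRAPH} with $M=F$, with $\sigma$ the identity, and with $\tau$ a generator of the Galois group. The graph is an $I$-cycle, so $X$ has genus one. If $I$ is even, $F$ satisfies $(\ast)$ with $B=K$. In case (ii), take $X$ and $F$ from Lemma \ref{TORSOR}.

In both cases Proposition \ref{RAISE} applies with $r_0=0$. Its part a) gives all even $r\geq0$. If $r$ is odd, then $I$ is even, and its part b) gives all odd $r\geq d(k)$.
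\end{proof}

\noindent The assertions of Remark 1.2 follow from this proof. For even $r$ we have $\SSS(C)=\SSS(X)$. For odd $r$ and $d(k)=1$ we have $B_1=K$ and $M=F$ in the proof of Proposition \ref{RAISE}, and we use \eqref{ODD}.

\begin{proof}[Proof of Theorem \ref{GENERAL}]
By the Main Theorem we may assume that $\car k=0$ and $I>1$. For each prime power $\ell^a$ exactly dividing $I$, we define an extension $F_\ell/K$ of degree $\ell^a$, an extension $K_\ell/K$ of degree at most $\ell$, and a $K$-homomorphism $\tau_\ell\colon F_\ell\to F_\ell\otimes_KK_\ell$.

If $K$ has a cyclic extension of degree $\ell^a$, let $F_\ell$ be one. Put $K_\ell=K$, and let $\tau_\ell$ generate the Galois group.

If it does not, then the Galois group of $K(\mu_{\ell^\infty})/K$ has no quotient $\Z_\ell$. It is therefore a finite subgroup of $\Z_\ell^\times$, and has order at most $\ell$. Put $F_\ell=K(\alpha)$ with $\alpha^{\ell^a}=\pi$. Put $K_\ell=K(\zeta)$ with $\zeta$ a primitive $\ell^a$-th root of unity, and let $\tau_\ell(\alpha)=\alpha\otimes\zeta$.

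The algebra $F=\bigotimes_\ell F_\ell$ is a field of degree $I$, since its factors have coprime degrees. Let $M=\prod_\ell (F\otimes_KK_\ell)$, and let $\sigma\colon F\to M$ be the natural map. Define $\tau\colon F\to M$ by letting its $\ell$-th component be $\tau_\ell$ on $F_\ell$ and the natural map on the other factors of $F$.

The graph of Lemma \ref{GRAPH} has vertex set $\prod_\ell\Hom_K(F_\ell,\Kbar)$. Fix an embedding of $K_\ell$ in $\Kbar$. The corresponding edges move the $\ell$-th coordinate by a fixed cycle of length $\ell^a$ and leave the other coordinates alone. So the graph is connected. We obtain a curve $X$ of index $I$, split by $F$, with
\[ r_0=2\sum_{\ell\mid I}[K_\ell:K]-2<2s(I). \]

If $I$ is even, then $F$ satisfies $(\ast)$. Indeed, let $F_{\mathrm{odd}}$ be the compositum of the $F_\ell$ with $\ell$ odd. Take $B=F_{\mathrm{odd}}$ if $F_2/K$ is cyclic. Otherwise $F_2=K(\alpha)$ is totally ramified, and we take $B=F_{\mathrm{odd}}(\alpha^2)$. Since $r_0$ is even, Proposition \ref{RAISE} completes the proof.
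\end{proof}

\section{Final remarks}

\noindent Remark 4.1: Let $F/K$ be unramified and cyclic of even degree $I$, and let $r$ be odd. If $k$ is finite, units are norms in unramified extensions. Remark 1.2 then says that $L$ splits $C$ if and only if either $L\supset F$, or $L\supset F_0$ and $e(L/K)$ is even. This is the description in the Main Theorem of \cite{Clark}.

For general $k$ the norm condition cannot be reduced to the parity of $e(L/K)$, and that description needs amending. For example, the quaternion division algebras over $K=\R((t))$ are $(-1,-1)$, $(-1,t)$ and $(-1,-t)$. Each of them stays nonsplit over at least one of $K(\sqrt t)$ and $K(\sqrt{-t})$. So no conic of index $2$ is split by all ramified quadratic extensions. Clark's conclusion about the index is unaffected.

\rem{4.2} The bound $d(k)$ in part b) cannot be replaced by an absolute constant on the class of fields with $d(k)<\infty$. Let $k_N$ be the union of all finite towers over $\C(x)$ whose steps have degree at most $N$. It satisfies (ii). It also has an extension of even degree, since a Galois extension of $\C(x)$ whose group is a sufficiently large alternating group is linearly disjoint from $k_N$.

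Any nonprincipal ultraproduct of the $k_N$ is algebraically closed. By the Ax--Kochen--Ershov theorem, the corresponding ultraproduct of the fields $k_N((t))$ is elementarily equivalent to $\C((t))$. Fix $g\geq2$. By Riemann--Roch, a curve of genus $g$ has index dividing $g-1$ if and only if it has an effective divisor of degree $3g-3$. Using tricanonical embeddings, the statement that this holds for all curves of genus $g$ is first order. It is true over $\C((t))$ by part c). Hence, for $N$ large in terms of $g$, no pair $(g,I)$ with $r$ odd occurs over $k_N((t))$.

\rem{4.3} The natural question left open is whether a) and b) hold for every $K$. Suppose that one of them fails. Then $\car k=0$, and there is a prime $\ell$ such that $k$ has no $\Z_\ell$-extension. Whaples \cite{Whaples} proved that a field has a $\Z_\ell$-extension as soon as it has a cyclic extension of degree $\ell$, for $\ell$ odd, or of degree $4$, for $\ell=2$.

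If $\ell$ is odd, it follows that $k$ contains the maximal pro-$\ell$ Galois extension of $\Q$. If $\ell=2$, then every sum of two squares in $k$ is a square, so $k$ contains the Pythagorean closure of $\Q$. As (ii) fails, the subfield in question is not large. So either a) and b) hold for all Henselian discretely valued fields, or one of these algebraic extensions of $\Q$ fails to be large. We do not know whether any of them is large.

\end{document}
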